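\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{\mathrm E}
\newcommand{\p}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ff}{\mathsf f}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\que}{\mathrm{que}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Quenched scaling and critical curves for spatially extended pinning}
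\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bessel random walk $S$ with return exponent $\alpha\in(0,1)$ is weighted by the Hamiltonian $\sum_n(\beta\omega_n-h)\phi(S_n)$, where the charges $\omega_n$ are i.i.d.\ and the potential $\phi$ decays like $|x|^{-\theta}$. Caravenna and den Hollander found the weak interaction limit of the annealed free energy for $\theta\notin\{1-\alpha,2(1-\alpha)\}$. We find the limits of the \emph{quenched} and the annealed free energy, and the sharp asymptotics of \emph{both critical curves}, for \emph{every} $\theta>0$. The annealed part proves their conjecture. The two curves are asymptotically equivalent if and only if $\theta\ge1-\alpha$, and then the constant is explicit. For $\theta<1-\alpha$ the quenched limit is a Bessel process coupled to a white noise in time. We also show that for $\theta<2$ the two curves differ at every $\beta>0$ and the quenched transition is of finite order, and that it is of first order for $\theta<\frac23$. Finally, we show that the Monthus--Bodineau--Giacomin bound, previously stated for this model, can fail for every $\theta<2$.
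\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In the disordered pinning model a polymer feels an interface only when it touches it. In the copolymer model it feels which side of the interface it is on. Caravenna and den Hollander \cite{CdH} introduced an intermediate model, in which the interaction decays with the height. They computed the scaling limit of its annealed free energy in three regimes of the decay exponent. They conjectured that the annealed critical curve scales accordingly \cite[Remark 1.9]{CdH}, and they left open the two crossover exponents and the scaling of the quenched model \cite[Section 1.9, Problems 3--4]{CdH}. The present paper settles these questions.

Section~\ref{ss:model} defines the model. Section~\ref{ss:weak} states the scaling theorems, and Section~\ref{ss:gen} two theorems at fixed temperature. Section~\ref{ss:disc} compares them with earlier work.

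\subsection{The model}\label{ss:model}

Our assumptions are those of \cite[Section 1.7]{CdH}, without the restriction on $\theta$. The walk and the potential are symmetric there, so we replace the walk by its absolute value. There are three ingredients.
\begin{enumerate}
\item The \emph{Bessel random walk} $S$ on $\N_0$, with law $\p_x$ when $S_0=x$, and $\p=\p_0$. Its transition probabilities are $P(0,1)=1$ and $P(x,x\pm1)=\frac12[1\pm d(x)]$ for $x\ge1$, where $|d(x)|<1$ and
\[
d(x)=-(\alpha-\tfrac12)x^{-1}+O(x^{-1-\epsilon})\quad\text{for some }\alpha\in(0,1),\ \epsilon>0 .
\]
\item I.i.d.\ \emph{charges} $(\omega_n)_{n\in\N}$ with law $\bbP$, mean $0$ and variance $1$, such that $\Lambda(t):=\log\bbE[e^{t\omega_1}]<\infty$ for all $t\in\R$.
\item A \emph{potential} $\phi\colon\N_0\to[0,\infty)$ with $\lim_{x\to\infty}x^\theta\phi(x)=c_\phi\in(0,\infty)$ for some $\theta>0$.
\end{enumerate}
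The reversible measure $m$ of $S$ satisfies $m(x+1)/m(x)=(1+d(x))/(1-d(x+1))$ for $x\ge1$. We can therefore normalize it so that
\[
m(x)\sim x^{1-2\alpha},\qquad x\to\infty .
\]

The quenched and the annealed partition function are
\[
Z_n=\e\Big[e^{\sum_{i=1}^n(\beta\omega_i-h)\phi(S_i)}\Big],\qquad
Z_n^\ann=\bbE Z_n=\e\Big[e^{\sum_{i=1}^n\psi(S_i)}\Big],\qquad \psi:=\Lambda(\beta\phi)-h\phi .
\]
By \cite[Sections 1.3--1.4]{CdH}, the free energies
\[
F^\que(\beta,h)=\lim_{n\to\infty}\tfrac1n\bbE\log Z_n,\qquad F^\ann(\beta,h)=\lim_{n\to\infty}\tfrac1n\log Z^\ann_n
\]
exist and satisfy $0\le F^\que\le F^\ann$. They are convex and non-increasing in $h$, and non-decreasing in $\beta\ge0$. They are positive precisely for $h<h_c^\que(\beta)$, respectively $h<h_c^\ann(\beta)$, which defines the \emph{critical curves} $0\le h_c^\que\le h_c^\ann<\infty$.

\subsection{Scaling for weak interaction}\label{ss:weak}

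For $\gamma\ge0$ and $N\ge2$, put
\[
r_\gamma(N):=\begin{cases}N^{-1+\gamma/2},&\gamma<2(1-\alpha),\\ N^{-\alpha}/\log N,&\gamma=2(1-\alpha),\\ N^{-\alpha},&\gamma>2(1-\alpha).\end{cases}
\]
For $j\in\{0,1,2\}$, define a measure on $[0,\infty)$ by
\[
\mu_j:=\begin{cases}c_\phi^j\,x^{1-2\alpha-j\theta}\,\dd x,&j\theta<2(1-\alpha),\\ \kappa_j\delta_0,&j\theta\ge2(1-\alpha),\end{cases}
\qquad
\kappa_j:=\begin{cases}\frac12c_\phi^j,&j\theta=2(1-\alpha),\\ \sum_{x\ge0}\phi(x)^jm(x),&j\theta>2(1-\alpha).\end{cases}
\]
Let $\cD$ be the set of compactly supported, absolutely continuous functions $f$ on $[0,\infty)$ with $\hat\cE(f):=\frac12\int_0^\infty f'(x)^2x^{1-2\alpha}\dd x<\infty$. No condition is imposed on $f(0)$. Define
\begin{equation}\label{eq:hatFann}
\hat F^\ann(\hat\beta,\hat h):=\sup\Big\{\tfrac12\hat\beta^2\mu_2(f^2)-\hat h\mu_1(f^2)-\hat\cE(f)\colon f\in\cD,\ \mu_0(f^2)=1\Big\}.
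\end{equation}
Let $X$ be the Bessel process of dimension $2(1-\alpha)$ started at $0$, with expectation $\hat\e$. Let $W$ be an independent standard Brownian motion, with expectation $\bbE$. For $\theta<1-\alpha$ the integral $\int_0^TX_t^{-2\theta}\dd t$ has finite mean, and we define
\[
\hat Z_T:=\hat\e\Big[\exp\Big(\hat\beta c_\phi\int_0^TX_t^{-\theta}\,\dd W_t-\hat hc_\phi\int_0^TX_t^{-\theta}\,\dd t\Big)\Big].
\]

\begin{theorem}\label{thm:fe}{\rm\bf [Free energies]}
Let $\alpha\in(0,1)$ and $\theta,\hat\beta,\hat h>0$. Suppose that $\beta_N\sim\hat\beta\,r_{2\theta}(N)^{1/2}$ and $h_N\sim\hat h\,r_\theta(N)$. Then
\[
\lim_{N\to\infty}NF^\ann(\beta_N,h_N)=\hat F^\ann(\hat\beta,\hat h),\qquad
\lim_{N\to\infty}NF^\que(\beta_N,h_N)=\hat F^\que(\hat\beta,\hat h),
\]
where
\[
\hat F^\que(\hat\beta,\hat h):=\begin{cases}\lim_{T\to\infty}\frac1T\bbE\log\hat Z_T,&\theta<1-\alpha,\\ \hat F^\ann(\hat\beta,\hat h),&\theta\ge1-\alpha.\end{cases}
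\]
All these limits exist and are finite.
\end{theorem}

Put $\hat C^\que:=\sup\{\hat h>0\colon\hat F^\que(1,\hat h)>0\}$, with $\sup\emptyset=0$, and define $\hat C^\ann$ in the same way. Put
\[
g(\beta):=\begin{cases}
\beta^{(2-\theta)/(1-\theta)},&\theta<1-\alpha,\\
\big(\frac2\alpha\beta^2\log\frac1\beta\big)^{(1+\alpha)/(2\alpha)},&\theta=1-\alpha,\\
\beta^{(2-\theta)/\alpha},&1-\alpha<\theta<2(1-\alpha),\\
\alpha\beta^2/(2\log\frac1\beta),&\theta=2(1-\alpha),\\
\beta^2,&\theta>2(1-\alpha).
\end{cases}
\]

\begin{theorem}\label{thm:hc}{\rm\bf [Critical curves]}
For every $\alpha\in(0,1)$ and $\theta>0$,
\begin{equation}\label{eq:hc}
\lim_{\beta\downarrow0}\frac{h_c^\que(\beta)}{g(\beta)}=\hat C^\que,\qquad
\lim_{\beta\downarrow0}\frac{h_c^\ann(\beta)}{g(\beta)}=\hat C^\ann .
\end{equation}
\begin{itemize}
\item[(a)] If $\theta<1-\alpha$, then $0<\hat C^\que<\hat C^\ann<\infty$.
\item[(b)] If $1-\alpha\le\theta<2(1-\alpha)$, then, with $\eta:=2\alpha/(2-\theta)\in(0,1)$,
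\[
\hat C^\que=\hat C^\ann=\frac{(2-\theta)^2}{2c_\phi}\Big(\frac{\kappa_2\,\Gamma(1+\eta)}{2\alpha\,\Gamma(1-\eta)}\Big)^{1/\eta}.
\]
\item[(c)] If $\theta\ge2(1-\alpha)$, then $\hat C^\que=\hat C^\ann=\kappa_2/(2\kappa_1)$.
\end{itemize}
\end{theorem}

\subsection{Properties at fixed temperature}\label{ss:gen}

The estimates behind Theorem~\ref{thm:hc} also apply when $\beta$ is not small.

\begin{theorem}\label{thm:order}{\rm\bf [Shift and order of the transition]}
Let $\alpha\in(0,1)$, $\theta<2$ and $\beta>0$. Then $0<h_c^\que(\beta)<h_c^\ann(\beta)$. For every $\nu\ge1$ with $\nu>2\theta/(2-\theta)$ there is a $c>0$ such that
\[
F^\que(\beta,h_c^\que(\beta)-u)\ge c\,u^\nu,\qquad 0\le u\le\tfrac12h_c^\que(\beta).
\]
In particular, the quenched transition is of first order when $\theta<\frac23$.
\end{theorem}

\begin{theorem}\label{thm:mbg}{\rm\bf [Strong interaction]}
Let $\alpha\in(0,1)$ and $\theta<2$, let $\phi>0$ everywhere, and let the charges be Gaussian. There are $c,C\in(0,\infty)$ such that, for large $\beta$,
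\[
h_c^\que(\beta)\le C\beta\sqrt{\log\beta},\qquad h_c^\ann(\beta)\ge c\beta^2 .
\]
\end{theorem}

\subsection{Discussion}\label{ss:disc}
\hfill

\medskip\noindent{\bf 1.}
For $\theta\notin\{1-\alpha,2(1-\alpha)\}$, the convergence of the annealed free energy is \cite[Theorems 1.6--1.8]{CdH}. The limit is written there through exponential functionals of $X$. (The sums defining the constants $c^*$ there are to be taken over $\N_0$, as in \cite[Section 4.4]{CdH}.) We use Dirichlet forms instead of their series expansion, because this also handles the crossovers and the critical curve. The constant in Theorem~\ref{thm:hc}(c) was predicted in \cite{CdH} for $\theta>2(1-\alpha)$. The one in (b) was not identified.

\medskip\noindent{\bf 2.}
Convergence of free energies gives only the lower bounds in \eqref{eq:hc}. For the copolymer model \cite{BdH,CG} and the pinning model \cite{CTT}, the upper bound comes from a coarse-grained comparison of the discrete and the continuum model. We prove instead that the free energy leaves zero at a rate that is uniform in the discretization (Proposition~\ref{prop:diff}).

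\medskip\noindent{\bf 3.}
For $\theta<2$ and $h>0$, staying away from the interface for a time $n$ costs a factor $\exp(-cn^\zeta)$, where
\[
\zeta:=\frac{2-\theta}{2+\theta}.
\]
Lacoin \cite{La} studied the pinning of a renewal process with such tails. He obtained a first order transition for $\zeta>\frac12$, and otherwise a lower bound with exponent $(1-\zeta)/\zeta$ up to logarithms. These values match Theorem~\ref{thm:order}. The idea of playing this cost against concentration, to obtain a differential inequality for the free energy, is his. In our setting the disorder also acts on the excursions and the estimates must survive the continuum limit. We treat each dyadic range of excursion lengths separately. In place of his concentration assumption we use Lemma~\ref{lem:tilt}, a variant of the infimum-convolution inequalities of Maurey \cite{Ma} and Bobkov and G\"otze \cite{BoGo}. The strict inequalities between critical curves use the fractional moment and change of measure method of \cite{To,DGLT}.

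\medskip\noindent{\bf 4.}
It is asked in \cite[Section 1.8]{CdH} whether the quadratic smoothing inequality of \cite{GT,CdH2} applies for $\theta\le2$. By Theorem~\ref{thm:order}, it is false for $\theta<1$.

\medskip\noindent{\bf 5.}
The bound $h_c^\que(\beta)\ge(1+\alpha)h_c^\ann(\beta/(1+\alpha))$ was proved for the copolymer model in \cite{BG}, and is stated for the present model in \cite[Theorem 1.5]{CdH}. \emph{Theorem~\ref{thm:mbg} contradicts that statement.} The bound is deduced there from a quenched variational formula, whose proof is carried over from the copolymer model. That proof lets the path skip very long stretches of charges at a polynomial cost, which is not possible when $\theta<2$. We use neither the bound nor the formula. In particular, we prove the positivity of $\hat C^\que$ and of $h_c^\que(\beta)$ directly.

\subsection{Open problems and outline}

\begin{enumerate}
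\item For $\theta<1-\alpha$, how does $\hat C^\que/\hat C^\ann$ behave as $\theta\downarrow0$ and as $\theta\uparrow1-\alpha$?
\item For $1-\alpha\le\theta<2$, what is the order of $h_c^\ann(\beta)-h_c^\que(\beta)$ as $\beta\downarrow0$?
\item Is the exponent $2\theta/(2-\theta)$ in Theorem~\ref{thm:order} sharp for $\theta>\frac23$?
\end{enumerate}

\noindent{\bf Outline.}
Section~\ref{s:fv} contains finite-volume estimates that are uniform in the weak interaction limit. Theorem~\ref{thm:fe} is proved in Section~\ref{s:fe}, Theorem~\ref{thm:hc} in Section~\ref{s:hc}, and Theorems~\ref{thm:order}--\ref{thm:mbg} in Section~\ref{s:fixed}. Appendix~\ref{app} contains the estimates on the walk.

\section{Finite-volume estimates}\label{s:fv}

\subsection{Blocks}

Fix $A\ge1$. A triple $(\beta,h,N)$ is \emph{admissible} when
\[
N\in2\N,\qquad \beta^2\le A\,r_{2\theta}(N),\qquad 0\le h\le A\,r_\theta(N).
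\]
This covers the weak interaction limit. With $N=2$ and $A$ large, it also covers any fixed $\beta,h\ge0$. We cut time into blocks of length $N$ and write
\begin{gather*}
H_k:=\sum_{n=1}^{kN}(\beta\omega_n-h)\phi(S_n),\qquad \Psi_k:=\sum_{n=1}^{kN}\psi(S_n),\\
\Sigma_k:=\beta^2\sum_{n=1}^{kN}\phi(S_n)^2,\qquad \Phi_k:=h\sum_{n=1}^{kN}\phi(S_n),\qquad U_k:=\Sigma_k+\Phi_k .
\end{gather*}
There are $a_0,\lambda_0<\infty$ such that all admissible triples satisfy
\[
\beta\|\phi\|_\infty\le a_0,\qquad -\Phi_k\le\Psi_k\le\lambda_0\Sigma_k-\Phi_k .
\]
For $R\in\N$, put
\[
K:=\{x\in2\N_0\colon x\le R\sqrt N\},\qquad \pi:=m(\,\cdot\cap K)/m(K).
\]
Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the model and on $A,R,\lambda,\nu$, but \emph{not on the admissible triple or on $k$}. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:walk}
There is a $\gamma_0\in(0,1)$ such that, for every $\lambda>0$ and all admissible triples:
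\begin{itemize}
\item[(a)] $\sup_x\e_x[e^{\lambda U_1}]\le C$ and $\sup_x\e_x[U_k]\le Ck^{\gamma_0}$.
\item[(b)] $\e_x[e^{\lambda U_1};S_N=y]\le C\pi(y)$ for $x\in2\N_0$ and $y\in K$.
\item[(c)] $\e_x[e^{-\lambda U_R};S_{RN}=y]\ge c\pi(y)$ for $x,y\in K$.
\item[(d)] $\e_x[e^{\lambda U_1}]\le\exp(Cz^{-\theta})$ for $x=z\sqrt N$ and $z\ge1$, with $C$ independent of $R$.
\end{itemize}
\end{lemma}

We often use two consequences of Jensen's inequality. Consider a partition function, possibly restricted to an event, and a deterministic set of times. The expected logarithm does not decrease if we \emph{average} the partition function over the charges at these times. It does not increase if we \emph{set these charges to zero}, because the logarithm is convex in $\omega$. For example, Lemma~\ref{lem:walk}(a) gives
\begin{equation}\label{eq:step}
|\bbE\log Z_n-\bbE\log Z_{n'}|\le C,\qquad |n-n'|\le N .
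\end{equation}
Put
\[
\ff:=NF^\que(\beta,h),\qquad a_k:=\bbE\log Z_{kN}\quad(k\ge1),\qquad b_k:=\bbE\log\e_\pi[e^{H_k};S_{kN}\in K]\quad(k\ge0).
\]
Then $a_k/k\to\ff$, and $0\le\ff\le C$ by \eqref{eq:step}.

\begin{lemma}\label{lem:glue}
Let $c_0:=\min_{x,y\in K}\e_x[e^{-\Phi_R};S_{RN}=y]/\pi(y)$, which does not depend on $\beta$. Then
\[
b_k\le(k+R)\ff-\log c_0\le k\ff+C .
\]
\end{lemma}

\begin{proof}
Cut $M(k+R)$ blocks into stretches of alternately $R$ and $k$ blocks. Set the charges to zero in the former, and require the path to be in $K$ at the end of every stretch. The Markov property gives $a_{M(k+R)}\ge M(\log c_0+b_k)$. Let $M\to\infty$, and note that $c_0\ge c$ by Lemma~\ref{lem:walk}(c).
\end{proof}

\subsection{A decomposition inequality}

\begin{lemma}\label{lem:tilt}
There is a $D=D(a_0)<\infty$ such that, for all $n\in\N$, all $s\in(0,1]$ and all finite non-zero measures $\varrho$ on $[0,a_0]^n$,
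\[
\frac1s\log\bbE\Big[\Big(\int e^{v\cdot\omega}\varrho(\dd v)\Big)^s\Big]\le\bbE\log\int e^{v\cdot\omega+Ds|v|^2}\varrho(\dd v),
\]
where $|v|$ is the Euclidean norm.
\end{lemma}

\begin{proof}
Let $n=1$. We may assume that $\varrho$ is a probability measure. Put $G(\omega):=\log\varrho(e^{v\omega})$. The probability density $e^{v\omega-G(\omega)}$ lies between $e^{-a_0|\omega|}$ and $e^{a_0|\omega|}$. Integrating $G'$ from $0$, we get $|G|\le\varrho(v)|\omega|e^{a_0|\omega|}$, and also $|G|\le a_0|\omega|$. From $e^{sG}\le1+sG+s^2G^2e^{|G|}$ we obtain
\[
s^{-1}\log\bbE e^{sG}\le\bbE G+s\,\varrho(v)^2\,\bbE[\omega^2e^{3a_0|\omega|}].
\]
By Jensen's inequality,
\[
\bbE\log\varrho(e^{v\omega+Dsv^2})\ge\bbE G+Ds\,\varrho(v^2)\,\bbE[e^{-a_0|\omega|}].
\]
So $D:=\bbE[\omega^2e^{3a_0|\omega|}]/\bbE[e^{-a_0|\omega|}]$ works.

For $n>1$, let $\bbE_n$ average over $\omega_n$ and $\bbE'$ over the other charges. Put $Y:=\log\varrho(e^{v\cdot\omega+Dsv_n^2})$. By the case $n=1$, the left-hand side is at most $s^{-1}\log\bbE'e^{s\bbE_nY}$. The map $Y\mapsto\log\bbE'e^{sY}$ is convex, so this is at most $\bbE_n[s^{-1}\log\bbE'e^{sY}]$. Now apply the induction hypothesis with $\omega_n$ fixed.
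\end{proof}

Fix an initial law $\mu$ for the walk and put $Z:=\e_\mu[e^{H_k}]$. Let $\p^\omega$ be the corresponding Gibbs measure, and $\bE:=\bbE\,\e^\omega$. Let $\xi$ be a function of the path that takes finitely many values. For each value $\chi$ of positive probability, put $Z(\chi):=\e_\mu[e^{H_k};\xi=\chi]$ and $L(\chi):=\bbE\log Z(\chi)$.

\begin{lemma}\label{lem:dec}
For all $s\in(0,1]$ and all weights $q(\chi)>0$ with $\sum_\chi q(\chi)\le1$,
\[
\bbE\log Z\le\bE\big[L(\xi)-s^{-1}\log q(\xi)+Ds\Sigma_k\big].
\]
\end{lemma}

\begin{proof}
Put $\tilde Z(\chi):=\e_\mu[e^{H_k-Ds\Sigma_k};\xi=\chi]$ and $Y(\chi):=q(\chi)\tilde Z(\chi)^se^{-sL(\chi)}$. Lemma~\ref{lem:tilt} gives $\bbE\sum_\chi Y(\chi)\le1$. Let $p(\chi):=Z(\chi)/Z$. By Jensen's inequality and $s\le1$,
\begin{align*}
\log Z&=\log Z(\chi)-\log p(\chi)\le\log\tilde Z(\chi)+Ds\,\e^\omega[\Sigma_k\mid\xi=\chi]-s^{-1}\log p(\chi)\\
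&=L(\chi)-s^{-1}\log q(\chi)+Ds\,\e^\omega[\Sigma_k\mid\xi=\chi]+s^{-1}\log\frac{Y(\chi)}{p(\chi)} .
\end{align*}
Average with the weights $p(\chi)$. The last term becomes at most $s^{-1}\log\sum_\chi Y(\chi)$, whose expectation is non-positive.
\end{proof}

\subsection{Uniform approximation of the free energy}

\begin{proposition}\label{prop:fv}
As $T\to\infty$, uniformly over admissible triples,
\[
\tfrac1T\bbE\log Z_{\lfloor TN\rfloor}-NF^\que(\beta,h)\to0,\qquad
\tfrac1T\log Z^\ann_{\lfloor TN\rfloor}-NF^\ann(\beta,h)\to0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:step} we may take $T=k\in\N$. Let $a_k^+:=\sup_\mu\bbE\log\e_\mu[e^{H_k}]$, where $\mu$ runs over the probability measures on $2\N_0$. Conditioning on the earlier charges gives $a_{(M+1)k}\le a_{Mk}+a_k^+$. Hence
\begin{equation}\label{eq:fv1}
\max\{a_k,k\ff\}\le a_k^+ .
\end{equation}

Fix $\epsilon>0$. By Lemma~\ref{lem:walk}(d), we can choose $R$ such that $\e_x[e^{\Psi_1}]\le e^\epsilon$ for $x>R\sqrt N$. Let $\xi=(i,j)$ record the first and the last $l\in\{1,\dots,k\}$ with $S_{lN}\in K$, and let $\xi=\emptyset$ if there is none. Averaging the charges outside $(iN,jN]$ and using Lemma~\ref{lem:walk}(a,b), we get
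\[
L(i,j)\le b_{j-i}+\epsilon k+C,\qquad L(\emptyset)\le\epsilon k+C .
\]
Moreover, $\e^\omega[\Sigma_k]\le\log\e_\mu[e^{H_k+\Sigma_k}]-\log Z$, so
\[
\bE[\Sigma_k]\le\log\e_\mu[e^{\Psi_k+\Sigma_k}]+\e_\mu[\Phi_k]\le Ck .
\]
Put $b_k^*:=\max_{0\le j\le k}b_j\ge b_0=0$. Lemma~\ref{lem:dec} with $q\equiv(k+1)^{-2}$ and $s=k^{-1/2}$ yields
\begin{equation}\label{eq:fv2}
a_k^+\le b_k^*+\epsilon k+C\sqrt k\log(k+1).
\end{equation}

Next, let $j\le k$ and consider $k+R$ blocks. Set the charges to zero in the first $R$ and the last $k-j$ of them. Use Lemma~\ref{lem:walk}(c) for the former, and Jensen's inequality with Lemma~\ref{lem:walk}(a) for the latter. This gives $a_{k+R}\ge b_j-Ck^{\gamma_0}$. With \eqref{eq:step} and Lemma~\ref{lem:glue} we obtain
\begin{equation}\label{eq:fv3}
b_k^*\le\min\{a_k,k\ff\}+Ck^{\gamma_0}.
\end{equation}
By \eqref{eq:fv1}--\eqref{eq:fv3}, $|a_k-k\ff|\le\epsilon k+o(k)$ uniformly, which is the first claim.

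For the second claim, repeat the argument, including Lemma~\ref{lem:glue}, with $\Psi$ in place of $H$. No averaging is needed, and Lemma~\ref{lem:dec} is replaced by the bound $Z\le(k+1)^2\max_\chi Z(\chi)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fe}}\label{s:fe}

Since $r_\gamma(N+1)\sim r_\gamma(N)$, we may take $N$ even. The triples $(\beta_N,h_N,N)$ are then admissible for large $N$ and a suitable $A$.

\subsection{The annealed free energy}

The operator $\cT:=e^{\psi/2}Pe^{\psi/2}$ is bounded and self-adjoint on $\ell^2(m)$, and has a non-negative kernel. So $\|\cT\|$ is the supremum of $\langle u,\cT u\rangle$ over finitely supported unit vectors $u\ge0$. We have
\begin{equation}\label{eq:norm}
F^\ann=\log\|\cT\| .
\end{equation}
Indeed, $Z_n^\ann\le C\|\cT\|^nm([0,n])^{1/2}$ by Cauchy--Schwarz. Conversely, $\langle u,\cT u\rangle^{2n}\le\langle u,\cT^{2n}u\rangle$ and $\cT^{2n}(x,y)\le C_xZ^\ann_{2n+x}$.

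Put $w(x):=m(x)P(x,x+1)$ and $\cE(f):=\langle f,(1-P)f\rangle=\sum_xw(x)(f(x+1)-f(x))^2$. Substituting $f=e^{\psi/2}u$, we see that $NF^\ann>\lambda$ if and only if some finitely supported $f$ satisfies $\cE(f)<\sum_x(1-e^{\lambda/N-\psi(x)})f(x)^2m(x)$. Let $f_N$ be the linear interpolation of $x/\sqrt N\mapsto f(x)$. After multiplication by $N^\alpha$, the condition reads
\begin{equation}\label{eq:crit}
\int_0^\infty f_N'(z)^2w_N(z)\,\dd z<\sigma_N(f_N^2),
\end{equation}
where
\[
w_N(z):=N^{\alpha-1/2}w(\lfloor z\sqrt N\rfloor),\qquad
\sigma_N:=N^\alpha\sum_x\big(1-e^{\lambda/N-\psi(x)}\big)m(x)\,\delta_{x/\sqrt N}.
\]
Here $w_N(z)\asymp(z+N^{-1/2})^{1-2\alpha}$, and $w_N(z)\to\frac12z^{1-2\alpha}$ locally uniformly on $(0,\infty)$. Computing the mass of $[0,z]$ shows that
\[
N^\alpha r_{j\theta}(N)\sum_x\phi(x)^jm(x)\,\delta_{x/\sqrt N}\longrightarrow\mu_j\quad\text{vaguely on }[0,\infty),\qquad j=0,1,2 .
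\]
Moreover, uniformly in $x$,
\[
1-e^{\lambda/N-\psi}=(1+o(1))\tfrac12\beta_N^2\phi^2-(1+o(1))h_N\phi-(1+o(1))\lambda/N .
\]
Hence $\sigma_N$ has bounded total variation on every interval $[0,\ell]$, and converges weakly there to
\[
\sigma:=\tfrac12\hat\beta^2\mu_2-\hat h\mu_1-\lambda\mu_0 .
\]
The annealed part of Theorem~\ref{thm:fe} follows from the next lemma.

\begin{lemma}\label{lem:ann}
{\rm(a)} $\liminf_NNF^\ann(\beta_N,h_N)\ge\hat F^\ann(\hat\beta,\hat h)\ge0$.

{\rm(b)} Let $\lambda\ge0$, and suppose that $NF^\ann(\beta_N,h_N)>\lambda$ for infinitely many $N$. Then $\hat F^\ann(\hat\beta,\hat h)\ge\lambda$, and $\hat F^\ann(\hat\beta,\hat h')>\lambda$ for all $\hat h'<\hat h$.
\end{lemma}

\begin{proof}
(a) The supremum in \eqref{eq:hatFann} can be restricted to $C^1$ functions. Indeed, $x^{2\alpha-1}$ is locally integrable, so approximating $f'$ in $L^2(\mu_0)$ on a compact interval approximates $f$ uniformly. If $\hat F^\ann>\lambda$, then some compactly supported $f\in C^1$ satisfies $\hat\cE(f)<\sigma(f^2)$. Its discretization satisfies \eqref{eq:crit} for large $N$. For the second inequality, test with $f(\cdot/\ell)$, where $f$ is supported in $[1,2]$, and let $\ell\to\infty$.

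(b) We have $r_{2\theta}(N)N^{-\theta/2}\le Cr_\theta(N)$ for every $\theta$. So there is an $R_0$ such that $\sigma$ and, for large $N$, $\sigma_N$ are non-positive on $[R_0,\infty)$. Take $f_N\ge0$ satisfying \eqref{eq:crit}. It cannot vanish on $[0,R_0]$, so we may normalize it by $\max_{[0,R_0]}f_N=1$. For all $\ell\ge R_0$,
\[
\int_0^\infty f_N'^2w_N\le\int_{[0,\ell]}f_N^2\,\dd\sigma_N\le\int_{[0,R_0]}f_N^2\,\dd\sigma_N\le C .
\]
Hence $|f_N(z)-f_N(z')|^2\le C\int_z^{z'}w_N^{-1}$, and $(f_N)$ is equicontinuous on compact sets. A subsequence converges locally uniformly to some $f\ge0$ with $\max_{[0,R_0]}f=1$. By weak lower semicontinuity on compact subsets of $(0,\infty)$, $f$ is locally absolutely continuous and
\begin{equation}\label{eq:limf}
\hat\cE(f)\le\int_{[0,\ell]}f^2\,\dd\sigma\qquad\text{for all }\ell\ge R_0 .
\end{equation}
Clearly $\int_{[0,R_0]}f^2\dd\mu_0>0$. The same is true for $\mu_1$. Otherwise $\mu_1$ and $\mu_2$ are both multiples of $\delta_0$ and $f(0)=0$, so that \eqref{eq:limf} forces $f\equiv0$.

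It remains to cut $f$ off. Put
\begin{equation}\label{eq:cut}
u_\ell(x):=2\big(1-(x/\ell)^{2\alpha}\big)_+,\qquad\text{so that}\qquad\hat\cE(u_\ell)=4\alpha\ell^{-2\alpha}.
\end{equation}
For large $\ell$, the function $v_\ell:=\min\{f,u_\ell\}\in\cD$ equals $f$ on $[0,R_0]$. Since $\sigma\le0$ elsewhere, \eqref{eq:limf} gives
\[
\sigma(v_\ell^2)\ge\hat\cE(f)\ge\hat\cE(v_\ell)-4\alpha\ell^{-2\alpha}.
\]
As $\ell\to\infty$, both $\mu_0(v_\ell^2)$ and $\mu_1(v_\ell^2)$ stay bounded away from $0$. Testing \eqref{eq:hatFann} with $v_\ell$ proves both claims.
\end{proof}

\subsection{The quenched free energy}

Fix $T$ and write $Z:=Z_{\lfloor TN\rfloor}$. By Jensen's inequality,
\[
\sum_{n\le TN}(\beta_N\omega_n-h_N)\e[\phi(S_n)]\le\log Z\le Z .
\]
Both bounds are bounded in $L^2(\bbP)$ by Lemma~\ref{lem:walk}(a). So $\log Z$ is uniformly integrable as $N\to\infty$.

\medskip\noindent$\bullet$ {\bf The regime $\theta\ge1-\alpha$.}
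Let $S'$ be an independent copy of $S$, and put $O_N:=\beta_N^2\sum_{n\le TN}\phi(S_n)\phi(S'_n)$. For $\gamma\le\theta$ with $0<\gamma<\min\{1,2(1-\alpha)\}$, the bound \eqref{eq:mom} gives $\e[\phi(S_n)]\le Cn^{-\gamma/2}$. Hence
\[
\e^{\otimes2}[O_N]\le C_T\,r_{2\theta}(N)N^{1-\gamma}.
\]
This tends to $0$: take $\gamma=1-\alpha$ if $\theta=1-\alpha$, and $\gamma>1-\alpha$ otherwise. For $u,v\in[0,a_0]$ we have $\Lambda(u+v)-\Lambda(u)-\Lambda(v)\le Cuv$. Therefore
\[
\operatorname{Var}Z\le\e^{\otimes2}\Big[e^{\sum_{n\le TN}(\psi(S_n)+\psi(S'_n))}\big(e^{CO_N}-1\big)\Big]\longrightarrow0,
\]
because the integrand tends to $0$ in probability and is bounded in $L^2$ by Lemma~\ref{lem:walk}(a). Since $\bbE Z$ is bounded away from $0$ and $\infty$, it follows that $\bbE\log Z-\log\bbE Z\to0$. Proposition~\ref{prop:fv} now gives $N(F^\ann-F^\que)(\beta_N,h_N)\to0$.

\medskip\noindent$\bullet$ {\bf The regime $\theta<1-\alpha$.}
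By Lamperti's invariance principle \cite{Lam}, $(S_{\lceil tN\rceil}/\sqrt N)_{t\le T}$ converges in law to $X$. Realize this convergence almost surely. Since $X_t>0$ for almost every $t$,
\[
Y_N(t):=N^{\theta/2}\phi(S_{\lceil tN\rceil})\longrightarrow Y(t):=c_\phi X_t^{-\theta}\qquad\text{almost everywhere.}
\]
Choose $p>2$ with $p\theta<2(1-\alpha)$. By \eqref{eq:mom}, $\e\int_0^TY_N^p$ is bounded. Hence $\e\int_0^T|Y_N-Y|^2\to0$.

Let $S^1,\dots,S^M$ be independent copies of $S$, with Hamiltonians $H^1,\dots,H^M$ up to time $\lfloor TN\rfloor$ in the same charges. Given the paths, $(H^i)_{i\le M}$ is a sum of independent vectors. Its means and covariances converge in probability to $-\hat h\int_0^TY^i$ and $\hat\beta^2\int_0^TY^iY^j$. Lindeberg's condition holds because $\beta_N\|\phi\|_\infty\to0$. So $(H^i)_{i\le M}$ converges in law to $(\hat H^i)_{i\le M}$, where
\[
\hat H^i:=\hat\beta\int_0^TY^i\,\dd W-\hat h\int_0^TY^i\,\dd t .
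\]
By Lemma~\ref{lem:walk}(a), $e^{H^1}$ is bounded in $L^2$, and by Fatou's lemma $e^{\hat H^1}\in L^2$. By conditional independence given the disorder,
\[
\Big\|Z-\frac1M\sum_ie^{H^i}\Big\|_2+\Big\|\hat Z_T-\frac1M\sum_ie^{\hat H^i}\Big\|_2\le\frac{C_T}{\sqrt M}.
\]
Letting $N\to\infty$ and then $M\to\infty$, we find that $Z\to\hat Z_T$ in law. Hence $\bbE\log Z\to\bbE\log\hat Z_T$, and Proposition~\ref{prop:fv} gives
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\big|\tfrac1T\bbE\log\hat Z_T-NF^\que(\beta_N,h_N)\big|=0 .
\]
So both terms converge, to the same finite limit. \qed

\section{Proof of Theorem~\ref{thm:hc}}\label{s:hc}

In Sections~\ref{ss:gaps}--\ref{ss:frac} we assume that $\theta<2$. An admissible triple is \emph{strongly admissible} when also $h\ge A^{-1}N^{-1+\theta/2}$.

\subsection{The cost of a gap}\label{ss:gaps}

Put $\lambda:=2\lambda_0+1$ and
\[
\cG_n:=\{S_{jN}\notin K\text{ for }0<j<n\},\qquad \cN_k:=\#\{0\le j<k\colon S_{jN}\in K\}.
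\]

\begin{lemma}\label{lem:gap}
There are $R\in\N$, $B\ge1$ and $\delta>0$ such that, for all strongly admissible triples, all $x,y\in K$ and all $n,k\in\N$:
\begin{itemize}
\item[(a)] $\e_x[e^{\Psi_n};\cG_n]\le Ce^{-cn^\zeta}$ and $\e_x[e^{\Psi_n};\cG_n,S_{nN}=y]\le Ce^{-cn^\zeta}\pi(y)$.
\item[(b)] $\e_x[e^{\lambda\Sigma_k+\delta\cN_k-B\Phi_k}]\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Start the walk at $x=z\sqrt N$ with $z$ large. If it stays within distance $x/2$ of $x$ during one block, then $\Sigma_1\le Cz^{-2\theta}$ and $\Phi_1\ge cz^{-\theta}$. The other paths contribute at most $Ce^{-cz^2}$ to $\e_x[e^{\lambda\Sigma_1-\Phi_1}]$, by Cauchy--Schwarz, Lemma~\ref{lem:walk}(a) and \eqref{eq:tail}. So we can fix $R$ such that
\begin{equation}\label{eq:high}
\e_x[e^{\lambda\Sigma_1-\Phi_1}]\le\exp(-cz^{-\theta}),\qquad x=z\sqrt N,\quad z>R .
\end{equation}
Note that $\Psi_1$ and $2\Psi_1$ are both at most $\lambda\Sigma_1-\Phi_1$.

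(a) Apply Lemma~\ref{lem:walk}(a,b) to the last block. It remains to bound $\e_x[e^{\Psi_{n-1}};\cG_n]$. Put $u:=n^{2/(2+\theta)}$. By \eqref{eq:high}, the paths that stay below $(R+u)\sqrt N$ contribute at most $C\exp(-cn(R+u)^{-\theta})$. Also by \eqref{eq:high}, $\e_x[e^{2\Psi_{n-1}};\cG_n]\le C$. So the other paths contribute at most $Ce^{-cu^2/n}$, by Cauchy--Schwarz and \eqref{eq:tail}. Finally, $nu^{-\theta}=u^2/n=n^\zeta$.

(b) The set $\{\phi=0\}$ is finite, so by \eqref{eq:mom} the expected time spent there during one block is at most $CN^\alpha$. Let $x\in K$ and $u\ge1$. With probability at least $1-CN^{\alpha-1}-Ce^{-cu^2}$, the walk spends half of the block outside this set and stays below $(R+u)\sqrt N$. In that case $\Phi_1\ge c(R+u)^{-\theta}$. By Cauchy--Schwarz,
\[
\e_x[e^{\lambda\Sigma_1-B\Phi_1}]\le C\big(N^{\alpha-1}+e^{-cu^2}+e^{-cB(R+u)^{-\theta}}\big)^{1/2}.
\]
Choose $N_0$ and $u$, and then $B$, such that this is at most $e^{-1}$ for $N\ge N_0$. With \eqref{eq:high} and the Markov property, this proves (b) for $N\ge N_0$ and every $\delta\le1$.

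Let $N<N_0$. Then $K\subset K_0:=[0,R\sqrt{N_0}]$, and $\lambda\beta^2\phi^2-Bh\phi\le-\phi$ for $B$ large. Pick $x_*$ with $\phi(x_*)>0$, and let $\tau:=\min\{n\ge1\colon S_n=x_*\}$. The number of visits to $K_0$ before time $\tau$ has an exponential tail, uniformly in the starting point. So for small $\delta$ the function $v(x):=\e_x[\exp(\delta\sum_{0\le n<\tau}\ind_{K_0}(S_n))]$ satisfies $1\le v\le e^{\phi(x_*)}$. Conditioning on the first step, we get
\[
v(x)\ge e^{\delta\ind_{K_0}(x)}\,\e_x[e^{-\phi(S_1)}v(S_1)].
\]
Iterating this inequality proves (b).
\end{proof}

From now on $R$ is as in Lemma~\ref{lem:gap}. For a path of $k$ blocks started at $0$, the points of $\{0\le j<k\colon S_{jN}\in K\}\cup\{k\}$ cut $[0,k]$ into $\cN_k$ intervals, which we call \emph{gaps}. Given $I\subset\N$, we \emph{mark} the first gap, the last gap, and every gap whose length is in $I$. Let $\xi_I$ be the list of marked gaps.

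Consider a value $\chi$ of $\xi_I$. It consists of $J\ge1$ gaps of lengths $n_1,\dots,n_J$, separated by \emph{stretches} of lengths $j_1,\dots,j_{J-1}\ge0$. Lemma~\ref{lem:gap}(a) and the Markov property show that the average of $Z(\chi)$ over the charges in the marked gaps is at most
\begin{equation}\label{eq:fact}
\prod_{l=1}^JCe^{-cn_l^\zeta}\ \prod_{l=1}^{J-1}\e_\pi\big[e^{H^{(l)}};\ S_{j_lN}\in K,\ \text{no gap has length in }I\big].
\end{equation}
Here $H^{(l)}$ is $H_{j_l}$ evaluated with the charges of the $l$-th stretch.

\subsection{A differential inequality}

\begin{proposition}\label{prop:diff}
Let $\nu\ge1$ and $\nu>(1-\zeta)/\zeta=2\theta/(2-\theta)$. Suppose that $(\beta,h_0,N)$ and $(\beta,h_1,N)$ are strongly admissible and that $h_0<h_1\le h_c^\que(\beta)$. Then
\[
NF^\que(\beta,h_0)\ge c\,\big(\log(h_1/h_0)\big)^\nu .
\]
\end{proposition}

\begin{proof}
Fix $\beta$ and $N$, and let $h\in(h_0,h_1)$ be a point where $\ff$ is differentiable. Then $\ff>0$. By convexity, $k^{-1}\bE[\Phi_k]\to\rho:=-h\ff'(h)$. We will show that
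\begin{equation}\label{eq:diff}
\rho\ge c\,\ff^{\,1-1/\nu}.
\end{equation}
This says that $-(\ff^{1/\nu})'\ge c/h$ almost everywhere on $(h_0,h_1)$, and the claim follows by integration.

\medskip\noindent{\bf 1.}
By Jensen's inequality and Lemma~\ref{lem:gap}(b),
\[
\bE[\Sigma_k+\delta\cN_k-B\Phi_k]\le\log\e\big[e^{\Psi_k+\Sigma_k+\delta\cN_k-B\Phi_k}\big]-a_k\le C-a_k .
\]
Since $a_k/k\to\ff\ge0$, this gives
\begin{equation}\label{eq:contact}
\limsup_{k\to\infty}k^{-1}\bE[\Sigma_k+\cN_k]\le C\rho .
\end{equation}

\medskip\noindent{\bf 2.}
Let $i_0$ be a large constant, to be fixed below. Let $i_*$ be the smallest $i\ge i_0$ with $2^{i(\zeta-1)}\le\ff$. Put $I_i:=[2^i,2^{i+1})$ for $i_0\le i<i_*$, and $I_{i_*}:=[2^{i_*},\infty)$. Let $M_i$ be the total length of the gaps with length in $I_i$.

Fix $i\in\{i_0,\dots,i_*\}$, and write $\ell:=2^i$ and $\xi:=\xi_{I_i}$. The number of marked gaps satisfies $J\le2+M_i/\ell$. By \eqref{eq:fact} and Lemma~\ref{lem:glue},
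\[
L(\xi)\le k\ff+CJ-\sum_{l=1}^J(\ff n_l+cn_l^\zeta)\le k\ff+CJ-c_1\ell^{\zeta-1}M_i
\]
with a constant $c_1>0$. The last step uses $n^\zeta\ge\frac12\ell^{\zeta-1}n$ for $n\in I_i$ when $i<i_*$, and $\ff\ge\ell^{\zeta-1}$ when $i=i_*$.

The list $\xi$ is determined by its left endpoints and its right endpoints. These form two subsets of size $J$ of sets of size $k$. So the weights $q(\xi):=\ell^{-8J}(1-\ell^{-4})^{2(k-J)}$ sum to at most $1$, and $-\log q(\xi)\le8J\log\ell+4k\ell^{-4}$. Lemma~\ref{lem:dec} gives
\[
a_k\le k\ff-c_1\ell^{\zeta-1}\bE[M_i]+\Big(C+\frac{8\log\ell}s\Big)\Big(2+\frac{\bE[M_i]}\ell\Big)+\frac{4k}{s\ell^4}+Ds\,\bE[\Sigma_k].
\]
Take $s:=32c_1^{-1}\ell^{-\zeta}\log\ell$. If $i_0$ is large, then $s\le1$ and $(C+8s^{-1}\log\ell)/\ell\le\frac12c_1\ell^{\zeta-1}$. Divide by $k$ and use \eqref{eq:contact}, to get
\begin{equation}\label{eq:class}
\limsup_{k\to\infty}k^{-1}\bE[M_i]\le C2^{-3i}+C\rho\,i\,2^{i(1-2\zeta)},
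\end{equation}
with $C$ independent of $i$ and $i_0$.

\medskip\noindent{\bf 3.}
The gaps cover $[0,k]$, so $k\le2^{i_0}\cN_k+\sum_{i=i_0}^{i_*}M_i$. Fix $i_0$ so large that the terms $C2^{-3i}$ in \eqref{eq:class} sum to at most $\frac12$. Then
\[
\tfrac12\le C\rho\Big(1+\sum_{i=i_0}^{i_*}i\,2^{i(1-2\zeta)}\Big).
\]
The assumptions on $\nu$ say that $\gamma:=(1-\zeta)(1-1/\nu)$ satisfies $\gamma\ge0$ and $\gamma>1-2\zeta$. So the bracket is at most $C2^{i_*\gamma}$. The definition of $i_*$ and the bound $\ff\le C$ give $2^{i_*(1-\zeta)}\le C/\ff$. This proves \eqref{eq:diff}.
\end{proof}

\subsection{A fractional moment bound}\label{ss:frac}

\begin{proposition}\label{prop:shift}
Put $h_a:=h_c^\ann(\beta)$. If $(\beta,h_a,N)$ is strongly admissible and $\beta^2\ge A^{-1}N^{\theta-1}$, then $h_c^\que(\beta)\le(1-c)h_a$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:gap} with $2A$ in place of $A$, so that it applies to all $h\in[\frac12h_a,h_a]$. In this proof $\Psi$ and $\Phi$ refer to $h_a$, while $Z$ refers to $h:=(1-\epsilon)h_a$ with $\epsilon\le\frac12$ small.

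At $h_a$ we have $\|\cT\|=1$ by \eqref{eq:norm}. Hence
\[
\e_\pi[e^{\Psi_j};S_{jN}\in K]=m(K)^{-1}\langle e^{-\psi/2}\ind_K,\cT^{jN}e^{\psi/2}\ind_K\rangle\le C .
\]
H\"older's inequality with weights $1-\epsilon/B$ and $\epsilon/B$, together with Lemma~\ref{lem:gap}(b), gives
\begin{equation}\label{eq:holder}
\e_\pi\big[e^{\Psi_j-\epsilon\Phi_j+\epsilon\delta\cN_j/B};S_{jN}\in K\big]\le C .
\end{equation}

Let $c_2:=\min_{[-1,a_0]}\Lambda''>0$ and $t:=2\epsilon h_a/(c_2\beta)$. The assumptions imply $Nt^2\le C\epsilon^2$, so $t\le1$ for small $\epsilon$. For $v\in[0,a_0]$ we have $\Lambda(v-t)\le\Lambda(v)+\Lambda(-t)-c_2tv$. Therefore
\begin{equation}\label{eq:shift}
\Lambda(t)+\Lambda(\beta\phi-t)-h\phi\le\Lambda(\beta\phi)-h_a\phi-\epsilon h_a\phi+C\epsilon^2/N .
\end{equation}

Take $I=[\ell,\infty)$. For a value $\chi$ of $\xi_I$, let $\Omega$ be the sum of the charges in the stretches. By Cauchy--Schwarz,
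\[
\bbE[Z(\chi)^{1/2}]^2\le\bbE[Z(\chi)e^{-t\Omega}]\;\bbE[e^{t\Omega}].
\]
A stretch of $j$ blocks contains at least $j/\ell$ gaps. So \eqref{eq:fact}, \eqref{eq:holder} and \eqref{eq:shift} bound the right-hand side by
\[
\prod_{l=1}^JCe^{-cn_l^\zeta}\ \prod_{l=1}^{J-1}C\exp\Big(C\epsilon^2j_l-\frac{\epsilon\delta j_l}{B\ell}\Big).
\]
Choose $\epsilon:=c_3/\ell$, with a constant $c_3$ so small that the last exponent is at most $-cj_l/\ell^2$. Since $Z_{kN}^{1/2}\le\sum_\chi Z(\chi)^{1/2}$, summing over all lengths gives
\[
\bbE[Z_{kN}^{1/2}]\le C+C\ell^2\sum_{J\ge2}\Big(C\ell^2\sum_{n\ge\ell}e^{-cn^\zeta}\Big)^{J-2}.
\]
The series converges when $\ell$ is a large constant. Then $a_k\le2\log\bbE[Z_{kN}^{1/2}]$ is bounded above, and $F^\que(\beta,h)=0$.
\end{proof}

\subsection{Convergence of the critical curves}

Let $\theta>0$ be arbitrary. As $\beta\downarrow0$, choose an even $N=N(\beta)$ with $r_{2\theta}(N)\sim\beta^2$. Then $r_\theta(N)\sim g(\beta)$. (At the two crossovers, use $\log N\sim\frac2\alpha\log\frac1\beta$.)

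If $\hat F^\que(1,\hat h)>0$, then Theorem~\ref{thm:fe} gives $h_c^\que(\beta)>\hat h\,r_\theta(N)$ for small $\beta$. The same holds in the annealed case. This proves the lower bounds in \eqref{eq:hc}.

Suppose that $h_c^\ann(\beta)>\hat h\,r_\theta(N)$ along a sequence $\beta\downarrow0$, with $\hat h>0$. Lemma~\ref{lem:ann}(b) with $\lambda=0$ gives $\hat h\le\hat C^\ann$. This proves the annealed upper bound. For $\theta\ge1-\alpha$ it also proves the quenched one, because $h_c^\que\le h_c^\ann$ and $\hat C^\que=\hat C^\ann$.

Finally, let $\theta<1-\alpha$, and suppose that $h_c^\que(\beta)>\hat h\,r_\theta(N)$ along a sequence $\beta\downarrow0$. Let $0<\hat h'<\hat h$. For a suitable $A$, Proposition~\ref{prop:diff} applies with $h_0=\hat h'r_\theta(N)$ and $h_1=\hat h\,r_\theta(N)$. Its constant does not depend on $N$, so Theorem~\ref{thm:fe} gives
\[
\hat F^\que(1,\hat h')\ge c\big(\log(\hat h/\hat h')\big)^\nu>0 .
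\]
Hence $\hat h\le\hat C^\que$, and \eqref{eq:hc} is proved.

\subsection{The constants}
\hfill

\medskip\noindent$\bullet$ {\bf Part (a).}
By Lemma~\ref{lem:gap}(b), $F^\ann(\beta,Br_\theta(N))=0$ for $N=N(\beta)$ and small $\beta$. So $\hat C^\ann<\infty$. It suffices to show that $\hat C^\que>0$. Indeed, then $\hat C^\ann\in(0,\infty)$, so Proposition~\ref{prop:shift} applies for small $\beta$ with a fixed $A$, and gives $\hat C^\que\le(1-c)\hat C^\ann$.

Take $R=1$, $h=N^{-1+\theta/2}$ and $\beta=\hat\beta N^{-(1-\theta)/2}$ with $N$ large. In this paragraph the constants do not depend on $\hat\beta$. Put $\mathrm Q:=\p_\pi(\,\cdot\mid S_N\in K)$. Lemma~\ref{lem:walk} for the triple $(0,h,N)$ gives $\p_\pi(S_N\in K)\ge c$, $\mathrm Q[\Phi_1]\le C$ and $c_0\ge c$. Let $S,S'$ be independent with law $\mathrm Q$, let $H,H'$ be their Hamiltonians over one block, and put $\Delta_n:=\phi(S_n)-\phi(S'_n)$. By Jensen's inequality,
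\[
\log\mathrm Q[e^H]=\log\mathrm Q^{\otimes2}\big[\tfrac12(e^H+e^{H'})\big]\ge\mathrm Q^{\otimes2}[\max\{H,H'\}]-\log2 .
\]
The fourth moment of $\omega_1$ is finite, so H\"older's inequality gives $\bbE|\sum_n\omega_n\Delta_n|\ge c(\sum_n\Delta_n^2)^{1/2}$. Hence
\[
b_1\ge\tfrac12\beta\,\mathrm Q^{\otimes2}\bbE\Big|\sum_{n\le N}\omega_n\Delta_n\Big|-C\ge c\beta N^{-1/2}\sum_{n\le N}\mathrm Q^{\otimes2}|\Delta_n|-C .
\]
Let $n\in[N/3,2N/3]$ be even. By \eqref{eq:gauss}, with $\mathrm Q^{\otimes2}$-probability at least $c$ we have $S_n/\sqrt N\in[1,2]$ and $S_n'/\sqrt N\in[3,4]$. On this event $\Delta_n\ge cN^{-\theta/2}$. So $b_1\ge c\hat\beta-C$, and Lemma~\ref{lem:glue} gives $2\ff\ge c\hat\beta-C$.

For a fixed large $\hat\beta$ we conclude that $h_c^\que(\beta)>h=g(\beta/\hat\beta)$ for all large $N$. By \eqref{eq:hc}, $\hat C^\que>0$.

\medskip\noindent$\bullet$ {\bf Part (b).}
Here $\mu_2=\kappa_2\delta_0$. So $\hat F^\ann(1,\hat h)>0$ if and only if
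\[
\tfrac12\kappa_2>\mathcal I:=\inf\{\hat\cE(f)+\hat h\mu_1(f^2)\colon f\in\cD,\ f(0)=1\}.
\]
The Euler equation is $u''+(1-2\alpha)x^{-1}u'=2\hat hc_\phi x^{-\theta}u$. Let $\mathrm K_\eta$ be the modified Bessel function of the second kind. The decaying solution with $u(0)=1$ is
\[
u(x)=\frac2{\Gamma(\eta)}\Big(\frac z2\Big)^\eta\mathrm K_\eta(z),\qquad z=\frac{2\sqrt{2\hat hc_\phi}}{2-\theta}\,x^{1-\theta/2}.
\]
It decays exponentially in $z$, so it is a limit of elements of $\cD$ for the quadratic form. Integration by parts shows that $u$ is orthogonal, for this form, to every $f\in\cD$ with $f(0)=0$. It also gives
\[
\mathcal I=\hat\cE(u)+\hat h\mu_1(u^2)=-\tfrac12\lim_{x\downarrow0}x^{1-2\alpha}u'(x)=\alpha\,\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}\Big(\frac{2\hat hc_\phi}{(2-\theta)^2}\Big)^\eta .
\]
The last step uses $(z^\eta\mathrm K_\eta)'=-z^\eta\mathrm K_{1-\eta}$ and $\mathrm K_{1-\eta}(z)\sim\frac12\Gamma(1-\eta)(z/2)^{\eta-1}$ as $z\downarrow0$. Solving $\mathcal I=\frac12\kappa_2$ for $\hat h$ gives the formula.

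\medskip\noindent$\bullet$ {\bf Part (c).}
The functional in \eqref{eq:hatFann} is $(\frac12\kappa_2-\hat h\kappa_1)f(0)^2-\hat\cE(f)$. By \eqref{eq:cut}, it takes a positive value if and only if $\hat h<\kappa_2/(2\kappa_1)$. \qed

\section{Proof of Theorems~\ref{thm:order}--\ref{thm:mbg}}\label{s:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Theorem~\ref{thm:hc}, $h_c^\que(\beta)>0$ for small $\beta$. By monotonicity this holds for all $\beta>0$. Fix $\beta$, take $N=2$, and choose $A$ so large that $\beta^2\ge2/A$ and $(\beta,h,2)$ is strongly admissible for all $h\in[\frac12h_c^\que(\beta),h_c^\ann(\beta)]$. Proposition~\ref{prop:shift} gives the strict inequality. Proposition~\ref{prop:diff} with $h_1=h_c^\que(\beta)$ gives the lower bound on the free energy. The choice $\nu=1$ is allowed when $\theta<\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mbg}]
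In this proof $\beta$ is large and the constants do not depend on it. The path that alternates between $0$ and $1$ shows that $2F^\ann\ge\psi(0)+\psi(1)+\log P(1,0)$. Since $\psi=\frac12\beta^2\phi^2-h\phi$, this gives $h_c^\ann(\beta)\ge c\beta^2$.

For the quenched bound, put $u:=C_1\sqrt{\log\beta}$ and $h:=2u\beta$. Choose $\ell=C\beta^{1/\theta}$ such that $\beta\phi(x)\le1$ for $x>\ell$. Define
\[
v_i(x):=\begin{cases}e^{(\beta\omega_i-h)\phi(x)},&x>\ell,\\ e^{-h\phi(x)/2},&x\le\ell,\end{cases}
\qquad Y_i:=e^{\beta\|\phi\|_\infty\omega_i}\ind_{\{\omega_i>u\}} .
\]
Then
\[
e^{(\beta\omega_i-h)\phi(x)}\le v_i(x)+Y_i\ind_{\{x\le\ell\}},\qquad \bbE[v_i(x)]\le e^{-\phi(x)} .
\]
Expanding the product over $i$, we get
\[
Z_n\le\sum_{I\subset\{1,\dots,n\}}\Big(\prod_{i\in I}Y_i\Big)\,\e\Big[\prod_{i\in I}\ind_{\{S_i\le\ell\}}\prod_{i\notin I}v_i(S_i)\Big].
\]
Put $s:=1/\beta$ and $G(j):=\max_{x\le\ell}\e_x[\exp(-\sum_{i=1}^{j-1}\phi(S_i))]$. The two factors in each term are independent. Subadditivity and concavity of $x\mapsto x^s$, together with the Markov property, give
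\begin{equation}\label{eq:geo}
\bbE[Z_n^s]\le\sum_{J\ge0}\Big(\bbE[Y_1^s]\sum_{j\ge1}G(j)^s\Big)^J .
\end{equation}
Let $j\ge\ell^2$ and $y:=j^{2/(2+\theta)}\ge\ell$. Distinguish according to whether the walk stays below $2y$. Since $\phi(x)\ge c(1+x)^{-\theta}$, the bound \eqref{eq:tail} gives
\[
G(j)\le e^{-cjy^{-\theta}}+Ce^{-cy^2/j}\le Ce^{-cj^\zeta}.
\]
Also $G\le1$. Hence $\sum_jG(j)^s\le C\beta^{2/\theta}+C\beta^{1/\zeta}$. On the other hand, Cauchy--Schwarz gives $\bbE[Y_1^s]\le Ce^{-u^2/4}=C\beta^{-C_1^2/4}$. If $C_1$ is a large constant, then the series in \eqref{eq:geo} converges, and $F^\que(\beta,h)=0$.
\end{proof}

\appendix

\section{Estimates for the Bessel random walk}\label{app}

\subsection{Gaussian bounds}

Put $V(x,r):=r(x+r)^{1-2\alpha}$. For $r\ge1$ this is comparable to the $m$-measure of the ball of radius $r$ around $x$. We claim that
\begin{equation}\label{eq:gauss}
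\frac{c\,m(y)}{V(x,\sqrt n)}\,e^{-C(x-y)^2/n}\le P^n(x,y)\le\frac{C\,m(y)}{V(x,\sqrt n)}\,e^{-c(x-y)^2/n}.
\end{equation}
The upper bound holds for all $x,y$ and $n\ge1$, and the lower bound for even $x,y,n$ with $|x-y|\le n$. By reversibility, $V(x,\sqrt n)$ may be replaced by $V(y,\sqrt n)$.

Delmotte \cite{De} proved such two-sided bounds for reversible walks on graphs under three conditions: the probabilities of staying put and of moving to any given neighbour are bounded below, the measure is doubling, and the Poincar\'e inequality holds on balls of radius $r$ with constant $Cr^2$. The two-step chain on $2\N_0$ satisfies the first two conditions, and its conductances are comparable to $m$. For an interval $I$ of $2\N_0$, Cauchy--Schwarz gives
\[
m(I)\max_{x,y\in I}(f(x)-f(y))^2\le m(I)\Big(\sum_{x\in I}\frac1{m(x)}\Big)\sum_{x,\,x+2\in I}m(x)(f(x+2)-f(x))^2 .
\]
Since $|1-2\alpha|<1$, we have $m(I)\sum_{x\in I}m(x)^{-1}\le C|I|^2$. This is the third condition. So \eqref{eq:gauss} holds for even $x,y,n$. The upper bound extends to the other parities by splitting off the first or the last step.

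Summing the upper bound over $y$, and applying the strong Markov property when the walk first reaches distance $u$ from $x$, we get
\begin{equation}\label{eq:tail}
\p_x\Big(\max_{i\le n}|S_i-x|\ge u\Big)\le Ce^{-cu^2/n}.
\end{equation}
For $y\le\sqrt n$ we have $P^n(x,y)\le Cm(y)n^{\alpha-1}$. Hence, for $\gamma>0$,
\begin{equation}\label{eq:mom}
\sup_x\e_x[(1+S_n)^{-\gamma}]\le Cn^{\alpha-1}\sum_{y\le\sqrt n}(1+y)^{1-2\alpha-\gamma}\le\frac C{n\,r_\gamma(n+1)} .
\end{equation}
The heights above $\sqrt n$ contribute at most $n^{-\gamma/2}$, which is absorbed in the middle term.

\subsection{Proof of Lemma~\ref{lem:walk}}

(a) Put $u:=\beta^2\phi^2+h\phi$. Summing the first bound in \eqref{eq:mom} for $\gamma\in\{\theta,2\theta\}$, we get
\[
\sup_x\e_x\sum_{n\le tN}u(S_n)\le Ct^\alpha\quad(t\le1),\qquad
\sup_x\e_x[U_k]\le C\max_{\gamma\in\{\theta,2\theta\}}\frac{r_\gamma(N)}{r_\gamma(kN)}\le Ck^{\gamma_0}
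\]
for some $\gamma_0<1$. The exponential moment follows by Khas'minskii's argument. Since $u$ is uniformly bounded, $e^{\lambda u}-1\le Cu$. Fix $t$ such that $\sup_x\e_x\sum_{n\le tN}(e^{\lambda u(S_n)}-1)\le\frac12$. Expanding the product and using the Markov property, we get
\[
\sup_x\e_x\prod_{n\le tN}e^{\lambda u(S_n)}\le\sum_{j\ge0}2^{-j}=2 .
\]
If $tN\ge1$, then at most $1+2/t$ such pieces cover a block. If $tN<1$, then $U_1$ is bounded.

(b) Put $n:=N/2$, and split $U_1=U'+U''$ into the sums over the two halves of the block. By Cauchy--Schwarz, it suffices to prove the bound with $2U'$, and with $2U''$, in place of $U_1$. Since $m(K)\asymp N^{1-\alpha}$, \eqref{eq:gauss} gives $\sup_zP^n(z,y)\le C\pi(y)$. Together with (a), this settles $U'$. For $U''$, reverse time and use \eqref{eq:gauss}:
\[
\e_x[e^{2\lambda U''};S_N=y]\le Cm(y)\,\e_y\Big[e^{2\lambda U'}\frac{P^n(S_n,x)}{m(x)}\Big]
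\le\frac{Cm(y)}{N^{1-\alpha}}\,\e_y\Big[e^{2\lambda U'}\Big(1+\frac{S_n}{\sqrt n}\Big)\Big].
\]
The last expectation is bounded, by Cauchy--Schwarz, (a) and \eqref{eq:tail}.

(c) By \eqref{eq:gauss} and Cauchy--Schwarz,
\[
c\,\pi(y)^2\le P^{RN}(x,y)^2\le\e_x[e^{-\lambda U_R};S_{RN}=y]\;\e_x[e^{\lambda U_R};S_{RN}=y].
\]
The last factor is at most $C\pi(y)$ by (a) and (b).

(d) We have $r_\gamma(N)\le2N^{-1+\gamma/2}$ for every $\gamma$. So $U_1\le Cz^{-\theta}$ if the walk stays within distance $x/2$ of $x$. The other paths contribute at most $Ce^{-cz^2}$, by Cauchy--Schwarz, (a) and \eqref{eq:tail}. \qed

\end{document}
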